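\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Diff}{Diff}

\begin{document}

\title[Boundedness of anticanonical CY surfaces]
{A short proof of the birational boundedness of \\ anticanonical Calabi--Yau surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


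\begin{abstract}
We give a short proof of Sano's theorem that the irreducible anticanonical boundaries of $3$-fold plt pairs are birationally bounded. The proof uses no boundedness or ACC theorem, and it gives an explicit degree bound.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Projective K3 surfaces and abelian surfaces fall into infinitely many families, even up to birational equivalence. Sano \cite[Theorem 1.1]{Sano} showed that, birationally, finitely many families suffice for those which occur as the anticanonical boundary of a $3$-fold plt pair. In this note we reprove his theorem, with explicit constants.

\begin{thm}\label{thm:main}
Let $(X,D)$ be a projective $3$-fold plt pair, where $D$ is a prime divisor and $K_X+D\sim 0$. Then $D$ is birational to a smooth K3 or abelian surface carrying a nef divisor $H$ with $0<H^2\le 70$, and hence to a surface of degree at most $630$ in $\bP^3$. In particular, these surfaces $D$ are birationally bounded.
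\end{thm}

Sano also treats the weaker assumption $K_X+D\equiv 0$, under which there is one exceptional case \cite[Theorem 2.12]{Sano}. We recover this statement too, in Theorem \ref{thm:numerical}.

The only earlier proof that we know is the one in \cite{Sano}. It passes to a Mori fiber space $Y\to S$ and bounds the transform of $D$ separately for $\dim S=0,1,2$. This relies on Birkar's boundedness of Fano varieties \cite{Birkar}, the global ACC \cite{HMX} and Alexeev's boundedness of log surfaces \cite{Alexeev}. For $\dim S=1$, it also requires the construction of an ample divisor through a study of fixed components and estimates on sections.

We keep Sano's division into three cases, but ask for less in each of them. It is enough to find on the minimal model of $D$ \emph{any} divisor $M$ whose square is positive and bounded. It need not be nef, because reflections in $(-2)$-curves repair this without changing the square. Such a divisor is found as follows.
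\begin{itemize}
\item If $\dim S=2$, the residue theorem shows that the minimal model is a double cover of a smooth surface with $p_g=0$. Poincar\'e duality then gives $M^2\le 4$.
\item If $\dim S=1$, we add a multiple of the fiber class to $-K_Y|_D$. Division with remainder gives $M^2\le 18$.
\item If $\dim S=0$, a count of jets shows that a smallest ample Weil divisor $A$ has $h^0(Y,A)\le 35$. Restricting and rounding gives $M^2\le 70$.
\end{itemize}
The three theorems quoted above are not needed, and we never bound $Y$, its degree or its Cartier index. Besides the MMP and classical surface theory, we use only general facts on vanishing, differential forms and slopes, which are stated before Proposition \ref{prop:jets}.

The jet count is not new. Bounding linear systems on a Fano variety by the slopes of its tangent sheaf goes back to Ran and Clemens \cite{Ran, RC}. The filtration that we use appears in Lyu--Zhang \cite[Lemma 2.3]{LZ} (see also \cite[Proposition 4.1]{DS}), and Bie--Yu \cite[Section 3]{BY} apply it to a generator of the class group. We prove the special case that we need.

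All varieties are defined over $\bC$.

\section{Divisors of small positive square on anticanonical surfaces}

Our terminology for pairs and the MMP is that of \cite{KM}. Divisors have integer coefficients unless they are called $\bQ$-divisors.

\begin{defn}
In this note, a {\it plt CY pair} is a plt pair $(X,D)$ in which $X$ is a projective $3$-fold, $D$ is a prime divisor and $K_X+D\equiv 0$.

A collection of varieties is {\it birationally bounded} if there is a projective morphism of schemes of finite type such that each member is birational to one of its fibers.
\end{defn}

Surfaces of bounded degree in $\bP^3$ are the fibers of finitely many universal families. Thus the following standard lemma (cf. \cite[Chapter 8]{Huybrechts}) reduces birational boundedness to a question on the intersection form.

\begin{lem}\label{lem:criterion}
Let $Z$ be a smooth projective surface with $K_Z\equiv 0$, and $M$ a divisor with $M^2>0$. Then $Z$ has a nef divisor $H$ with $H^2=M^2$, and $Z$ is birational to a surface of degree at most $9M^2$ in $\bP^3$.
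\end{lem}

\begin{proof}
Fix an ample divisor $P$. Among the divisors $H$ with $H^2=M^2$ and $H\cdot P>0$, which include $M$ or $-M$, take one with $H\cdot P$ minimal. Suppose that $H\cdot C<0$ for an irreducible curve $C$. Then $C^2<0$ by the Hodge index theorem, so $C^2=-2$ by adjunction. The divisor $H'=H+(H\cdot C)C$ satisfies $H'^2=H^2$ and $H'\cdot H>0$. Hence $0<H'\cdot P<H\cdot P$, a contradiction. So $H$ is nef.

Since $H^2$ is even, $L=3H$ is nef with $L^2\ge 10$. For such $L$, Reider's theorem \cite[Theorem 1]{Reider} says that $|K_Z+L|$ is free and separates points outside the curves $E$ with $L\cdot E\le 2$. Here these are the finitely many curves with $H\cdot E=0$. So the nef divisor $K_Z+3H$ maps $Z$ birationally to a surface of degree at most $9H^2$, and we take a general projection to $\bP^3$.
\end{proof}

\begin{lem}\label{lem:unimodular}
A smooth projective surface $T$ with $p_g(T)=0$ has a divisor of square $1$ or $2$.
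\end{lem}

\begin{proof}
Every class in $H^2(T,\bZ)/\mathrm{torsion}$ is a divisor class, and this lattice is unimodular of signature $(1,n)$. Such a lattice is diagonalizable if it is odd, and contains a hyperbolic plane if it is even \cite[Chapter V]{Serre}.
\end{proof}

The next reduction is the same as in \cite{Sano}.

\begin{prop}\label{prop:mmp}
Let $(X,D)$ be a plt CY pair.
\begin{enumerate}
\item[(i)] There are a $\bQ$-factorial klt Mori fiber space $\phi\colon Y\to S$ and a birational map $X\dashrightarrow Y$ which sends $D$ birationally to a divisor $D_Y$, such that $(Y,D_Y)$ is a plt CY pair. For each $m$, we have $m(K_X+D)\sim 0$ if and only if $m(K_Y+D_Y)\sim 0$.
\item[(ii)] The surface $D_Y$ is normal. On its minimal resolution $\nu\colon Z\to D_Y$, there is a $\bQ$-divisor $\Delta\equiv -K_Z$ with coefficients in $[0,1)$. If $\Delta=0$, then $D_Y$ is Du Val and contains only finitely many singular points of $Y$.
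\item[(iii)] If $K_X+D\sim 0$, then $K_Z\sim 0$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) After a small $\bQ$-factorialization \cite[Corollary 1.37]{Kollar}, $X$ is klt. As $K_X\equiv -D$ is not pseudo-effective, some $K_X$-MMP ends with a Mori fiber space \cite[Corollary 1.3.3]{BCHM}. The divisor $D$ is positive on each contracted ray, so it is not contracted. The divisor $K_X+D$ is trivial on each such ray, so every step is crepant for the pair. Thus $K_X+D$ and $K_Y+D_Y$ have the same pull-back to a common resolution, which gives the remaining assertions.

(ii) By adjunction, $D_Y$ is normal, $(K_Y+D_Y)|_{D_Y}=K_{D_Y}+\Diff$, the pair $(D_Y,\Diff)$ is klt, and the effective $\bQ$-divisor $\Diff$ contains in its support every curve of $D_Y$ along which $Y$ is singular (\cite[Proposition 5.51]{KM}, \cite[Section 4.1]{Kollar}). Define $\Delta$ by $K_Z+\Delta=\nu^*(K_{D_Y}+\Diff)$. It is effective because $\nu$ is minimal, and the assertions follow.

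(iii) Take a rational $3$-form on $Y$ with divisor $-D_Y$. Its Poincar\'e residue has divisor $-\Delta$ on $Z$. So $\Delta$ is integral, hence zero.
\end{proof}

From now on we write $D$ for $D_Y$. Propositions \ref{prop:conic}, \ref{prop:delpezzo} and \ref{prop:fano} concern the following situation:
\begin{equation}\tag{$*$}
\text{$\phi\colon Y\to S$ and $\nu\colon Z\to D$ are as in Proposition \ref{prop:mmp}, and $K_Z\sim 0$.}
\end{equation}
Then $\Delta=0$, and $Z$ is a K3 or abelian surface. Let $\omega$ be a nowhere vanishing $2$-form on $Z$.

If $\dim S=2$, a general fiber $\ell$ of $\phi$ is a smooth rational curve with $D\cdot\ell=-K_Y\cdot \ell=2$. So $\pi:=\phi\circ\nu\colon Z\to S$ has degree $2$. Its covering involution $\iota$ is biregular since $Z$ is minimal, and $\iota^*\omega=\pm\omega$.

\begin{prop}\label{prop:conic}
Assume $(*)$ and $\dim S=2$.
\begin{enumerate}
\item[(i)] Let $\theta$ be a rational $3$-form on $Y$ such that no component of $\dv(\theta)+D$ dominates $S$. Then $\iota^*\Res_D\theta=-\Res_D\theta$. In particular, $\iota^*\omega=-\omega$ if $K_Y+D\sim 0$.
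\item[(ii)] If $\iota^*\omega=-\omega$, then $Z$ has a divisor $M$ with $0<M^2\le 4$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Write $\theta=\eta\wedge\phi^*\beta$, where $\eta$ is a rational $1$-form on $Y$ and $\beta$ is a rational $2$-form on $S$. The poles of $\eta|_\ell$ are the two points of $D\cap\ell$, and they are simple. We have $\Res_D\theta=r\,\pi^*\beta$, where $r(x)$ is the residue of $\eta|_\ell$ at $x\in D\cap \ell$. The residue theorem on $\ell$ gives $\iota^*r=-r$. If $K_Y+D\sim 0$, we can choose $\theta$ with $\dv(\theta)=-D$ and $\Res_D\theta=\omega$.

(ii) At a fixed point, $\iota$ has eigenvalues $1$ and $-1$. So $T=Z/\iota$ is smooth. Since $\omega$ is not invariant, $p_g(T)=0$. Let $M$ be the pull-back of the divisor in Lemma \ref{lem:unimodular}.
\end{proof}

\begin{prop}\label{prop:delpezzo}
Assume $(*)$ and $\dim S=1$. Then $Z$ has a divisor $M$ with $0<M^2\le 18$.
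\end{prop}

\begin{proof}
A general fiber $F$ of $\phi$ is a klt del Pezzo surface. The curve $C=D\cap F$ is smooth and avoids the singular points of $Y$, $D$ and $F$. Since $C\equiv -K_F$ is ample, it is connected of genus one. As $H^1(F,K_F)=0$, a nonzero $1$-form on $C$ lifts to a section of $K_F+C$, so $K_F\sim -C$ is Cartier. Thus $F$ is a Du Val del Pezzo surface, and $e:=D\cdot C=K_F^2$ satisfies $1\le e\le 9$.

Regard $C$ as a curve on $Z$, and take any divisor $L$ on $Z$ with $\nu_*L\sim D|_D$. Then $C^2=0$ and $L\cdot C=e$, so
\[
(L+kC)^2=L^2+2ke .
\]
For a suitable $k\in\bZ$, this number lies in $(0,2e]$.
\end{proof}

For the case $\dim S=0$, we recall three facts about a projective klt variety $Y$.
\begin{enumerate}
\item[(a)] $Y$ has rational singularities, and $\cO_Y(B)$ is Cohen--Macaulay for every $\bQ$-Cartier Weil divisor $B$ \cite[Theorem 5.22, Corollary 5.25]{KM}. If $B-K_Y$ is ample, then $H^i(Y,B)=0$ for $i>0$ \cite[Theorem 1-2-5]{KMM}.
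\item[(b)] A regular $p$-form on the smooth locus of $Y$ extends to a log resolution. If $B$ is $\bQ$-Cartier and $\cO_Y(B)\subset(\Omega^p_Y)^{**}$, then $\kappa(B)\le p$ \cite[Theorems 1.4, 7.2]{GKKP}.
\item[(c)] A tensor product of slope semistable sheaves is slope semistable modulo torsion \cite[Theorem 3.1.4]{HL}. By the Harder--Narasimhan filtration, the maximal slope of $\Sym^i\cG$ is therefore at most $i$ times that of $\cG$.
\end{enumerate}
The following is a special case of the jet estimate \cite[Theorem 3.2]{BY}, combined with the known Claim \ref{claim:negative} (cf. \cite[Section 3]{Ran}, \cite[Proposition 3.6]{LL}).

\begin{prop}\label{prop:jets}
Let $Y$ be a $\bQ$-factorial klt Fano $3$-fold with $\rho(Y)=1$. Then $Y$ has an ample Weil divisor $A$ with $h^0(Y,A)\le 35$.
\end{prop}

\begin{proof}
Taking degrees in a projective embedding, we see that the group of Weil divisors modulo numerical equivalence is infinite cyclic. Let $A$ be an ample generator and $U$ the smooth locus of $Y$. For a coherent sheaf $\cG$ on $U$, define $\deg\cG\in\bZ$ by $c_1(\cG)\equiv(\deg\cG)A$.

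\begin{claim}\label{claim:negative}
Every nonzero subsheaf $\cG\subset\Omega^1_U$ has $\deg\cG\le -1$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $p$ be the rank of $\cG$ and $B=c_1(\cG)$, so that $\cO_Y(B)\subset(\Omega_Y^p)^{**}$. If $B$ is ample, then $p=3$ by (b). This is impossible since $-K_Y$ is ample.

If $B\equiv 0$, then $B$ is torsion by the base point free theorem. The associated cyclic cover $Y'\to Y$ is \'etale over $U$, so $Y'$ is a klt Fano variety with a nonzero $p$-form on its smooth locus. The form extends to a log resolution by (b). Hodge symmetry and the rationality of the singularities give $H^p(Y',\cO_{Y'})\ne 0$, contrary to (a).
\end{proof}

Hence all subsheaves of $\Omega^1_U$ have slope at most $-1/3$. By (c), those of $\Sym^i\Omega^1_U\otimes\cO_U(A)$ have slope at most $1-i/3$.

Put $V=H^0(Y,A)$ and $\cK_0=V\otimes\cO_U$. For $i\ge 0$, let $\cK_{i+1}$ be the kernel of the evaluation map from $\cK_0$ to the bundle of $i$-jets of $\cO_U(A)$. Then $\cK_i=0$ for $i\gg 0$, because a sufficiently high jet at one point determines an element of $V$. Taking the leading Taylor term gives an injection
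\[
\cK_i/\cK_{i+1}\hookrightarrow \Sym^i\Omega^1_U\otimes\cO_U(A).
\]
Let $r_i\le\binom{i+2}{2}$ be the rank of $\cK_i/\cK_{i+1}$. Adding up degrees, we get $0=\deg\cK_0\le\sum_i r_i(1-i/3)$. Therefore
\[
\dim V=\sum_i r_i\le\sum_i(4-i)\,r_i\le 4\cdot 1+3\cdot 3+2\cdot 6+1\cdot 10=35. \qedhere
\]
\end{proof}

The restriction of $A$ to $D$ need not be Cartier. We round its pull-back to $Z$ by a familiar averaging argument (cf. \cite[Section 2.4]{AS}).

\begin{prop}\label{prop:fano}
Assume $(*)$ and $\dim S=0$. Then $Z$ has a divisor $M$ with $0<M^2\le 70$.
\end{prop}

\begin{proof}
Take $A$ as in Proposition \ref{prop:jets}. By (a), the rank one $\cO_D$-module $\cO_Y(A)/\cO_Y(A-D)$ has depth $2$ at each closed point of $D$, so it is reflexive. As $D$ contains only finitely many singular points of $Y$, this module is $\cO_D(A_D)$ for the ample Weil divisor class $A_D=A|_D$. Since $A-D-K_Y\equiv A$, we have $H^1(Y,A-D)=0$ by (a). Thus
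\begin{equation}\label{eq:sections}
h^0(D,A_D)\le 35 .
\end{equation}

Let $v$ be the nef and big $\bQ$-divisor $\nu^*A_D$, and let $k$ be the least positive integer with $k^2v^2>19/2$. Let $E_1,\dots,E_n$ be the $(-2)$-curves contracted by $\nu$, so that $n\le\rho(Z)-1\le 19$. Write $kv=\lfloor kv\rfloor+\sum x_jE_j$ with $0\le x_j<1$, and put
\[
M=\lfloor kv\rfloor+\sum \epsilon_jE_j ,
\]
where the $\epsilon_j\in\{0,1\}$ are independent random variables with means $x_j$. The $E_j$ are orthogonal to $v$, so $M^2=k^2v^2+(\sum(\epsilon_j-x_j)E_j)^2$. The last term is never positive, and its mean is $-2\sum x_j(1-x_j)\ge -19/2$. Hence we can choose the $\epsilon_j$ so that
\[
0<M^2\le k^2v^2 .
\]

If $k\ge 2$, then $M^2\le 4(k-1)^2v^2\le 38$. If $k=1$, then $\nu_*M=A_D$. Also $h^2(Z,M)=h^0(Z,-M)=0$, since $M\cdot v>0$. As $\chi(\cO_Z)\ge 0$, Riemann--Roch and (\ref{eq:sections}) give
\[
M^2/2\le\chi(Z,M)\le h^0(Z,M)\le h^0(D,A_D)\le 35. \qedhere
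\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:mmp}, we are in the situation $(*)$ with $K_Y+D\sim 0$. According as $\dim S=2$, $1$ or $0$, Proposition \ref{prop:conic}, \ref{prop:delpezzo} or \ref{prop:fano} gives a divisor $M$ on $Z$ with $0<M^2\le 70$. Now apply Lemma \ref{lem:criterion}.
\end{proof}

\begin{rem}
The divisor $H$ lives on $Z$ and need not descend to $D$. This is consistent with Oguiso's example \cite[Example 3.2]{Sano} of Du Val K3 surfaces which are unbounded although their resolutions have a fixed degree. We do not claim that the constant $70$ is optimal.
\end{rem}

\section{Pairs with numerically trivial log canonical divisor}

The propositions above were proved for $K_X+D\equiv 0$. To obtain \cite[Theorem 2.12]{Sano}, it remains to treat the case $K_Z\not\sim 0$ and to describe the conic bundles with $\iota^*\omega=\omega$.

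\begin{thm}\label{thm:numerical}
Let $(X,D)$ be a plt CY pair. Then either $D$ is birational to a surface of degree at most $630$ in $\bP^3$, or the following three statements are true.
\begin{enumerate}
\item $2(K_X+D)\sim 0$ and $K_X+D\not\sim 0$.
\item $X$ is birational to a Mori conic bundle $Y\to S$ over a Du Val K3 surface or an abelian surface.
\item The strict transform of $D$ on $Y$ is a finite double cover of $S$ which is \'etale in codimension $1$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $\phi\colon Y\to S$, $Z$ and $\Delta$ as in Proposition \ref{prop:mmp}, and again write $D$ for $D_Y$.

Suppose that $\Delta\ne 0$. Then $Z$ is birationally ruled over a curve, say of genus $q$. If $q\ge 2$, contract $Z$ to a $\bP^1$-bundle $Z'$ over that curve, and let $\Delta'\equiv -K_{Z'}$ be the image of $\Delta$. As $\Delta'^2=8(1-q)<0$, some component $\Gamma$ of $\Delta'$ has $\Gamma^2<0$. It is not a fiber, so $p_a(\Gamma)\ge 2$. But if $a<1$ is its coefficient, then
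\[
2p_a(\Gamma)-2=(\Gamma-\Delta')\cdot\Gamma\le(1-a)\Gamma^2<0 .
\]
So $q\le 1$, and $D$ is birational to a plane or a cubic cone.

Suppose that $\Delta=0$ and $K_Z\not\sim 0$. Then $K_Z\equiv 0$ and $p_g(Z)=0$, so Lemmas \ref{lem:unimodular} and \ref{lem:criterion} give the degree bound.

We are left with the situation $(*)$. By Propositions \ref{prop:conic}, \ref{prop:delpezzo}, \ref{prop:fano} and Lemma \ref{lem:criterion}, we may assume that $\dim S=2$ and $\iota^*\omega=\omega$. We prove (1), (2) and (3) in this case.

A divisor $W$ on $Y$ with no component dominating $S$ is numerically trivial over $S$, because $\rho(Y/S)=1$. By the contraction theorem \cite[Theorem 3.7]{KM}, a multiple of $W$ differs from a pull-back by the divisor of a function. This function is constant on general fibers, so $W=\phi^*G$ for a $\bQ$-Cartier $\bQ$-divisor $G$ on $S$. In particular, $\phi$ maps no prime divisor to a point.

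\smallskip

\noindent(1) We have $K_Y+D\not\sim 0$ by Proposition \ref{prop:conic}(i). On the generic fiber, which is a smooth conic, $K_Y+D$ has degree zero and is therefore trivial. So there is a rational $3$-form $\theta$ with $\dv(\theta)+D=\phi^*G$ for some $G$ as above. Write $\Res_D\theta=g\,\omega$ with $g\in\bC(D)$. Since $Y$ and $D$ are smooth at all but finitely many points of $D$, adjunction gives $\dv(g)=(\phi^*G)|_D$. By Proposition \ref{prop:conic}(i), $\iota^*g=-g$, so $g^2$ is the pull-back of some $h\in\bC(S)$. Then $2G=\dv(h)$, and $2(K_Y+D)\sim 0$. Both conclusions pass to $X$ by Proposition \ref{prop:mmp}(i).

\smallskip

\noindent(2) Since $\omega$ is invariant, $\omega=\pi^*\sigma$ for a rational $2$-form $\sigma$ on $S$. Let $\Gamma$ be a prime divisor over $S$, and $\Gamma'$ a prime divisor over $Z$ lying above it with ramification index $e$. Then
\[
\ord_{\Gamma'}\omega+1=e\,(\ord_\Gamma\sigma+1).
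\]
The left side is positive, so $\sigma$ is regular on every resolution of $S$. If $\Gamma$ is a curve on $S$ and $\Gamma'$ is a curve on $Z$ dominating it, then the left side is $1$, so $\ord_\Gamma\sigma=0$ and $e=1$. Thus $K_S\sim 0$ and $S$ has canonical singularities, which proves (2).

\smallskip

\noindent(3) We have just seen that $D\to S$ is unramified along each curve that it does not contract. Suppose that it contracts a curve $\Gamma$. At a general point $x\in\Gamma$, both $Y$ and $D$ are smooth. The form $\phi^*\sigma$ is regular near $x$, since $\sigma$ is regular on a resolution of $S$, and its restriction $\omega$ to $D$ does not vanish at $x$. So the kernel of $\phi^*\sigma$ is a line field near $x$, transverse to $D$. It is tangent to the general fibers, hence $\phi$ is constant on all of its integral curves. The integral curves meeting $\Gamma$ sweep out a germ of a surface which $\phi$ maps to a point. This was excluded above, so $D\to S$ is finite.
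\end{proof}

\begin{rem}
The second alternative in Theorem \ref{thm:numerical} cannot be omitted: every abelian surface occurs as $D$ in such a pair \cite[Example 2.14]{Sano}.
\end{rem}

\end{document}
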